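\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{mth}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Qeff}{Q^{\mathrm{eff}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A short proof of localization]{A short proof of the localization
theorem for the planar Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ameur proved that, with high probability, all $n$ particles of a planar
Coulomb gas at inverse temperature $\beta$ lie within distance
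$O(\sqrt{\log n/(\beta n)})$ of the droplet. We give a short proof under
the same hypotheses and with the same leading constant. The Gibbs density,
viewed as a function of one particle, is largest at a point of the droplet,
and the sub-mean value inequality at that point bounds it everywhere. The
theorem follows by integration.

As a by-product, the same observation applied to two particles gives a
short proof that the one-point function is $O(n)$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\zeta_1,\dots,\zeta_n$ be equal point charges in the plane, held
together by an external potential $Q:\C\to\R\cup\{+\infty\}$. At inverse
temperature $\beta>0$ their joint law is
\begin{equation}\label{gibbs}
d\bfP_n^\beta=\frac{e^{-\beta H_n}}{Z_n^\beta}\,dA_n,\qquad
e^{-\beta H_n}=\prod_{j<k}|\zeta_j-\zeta_k|^{2\beta}
\prod_{j}e^{-n\beta Q(\zeta_j)}.
\end{equation}
Here $dA=dx\,dy/\pi$, so that the disc $D(z;r)$ has measure $r^2$, and
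$dA_n$ is the $n$-fold product measure. It is understood that the
normalizing constant $Z_n^\beta$ is finite. We write
$\Delta=\partial\bar\partial$.

Our hypotheses are those of Ameur \cite{A}. The first one is the following.
\begin{enumerate}[label=(\roman*)]
\item\label{h1} $Q$ is lower semicontinuous, the set $\Sigma=\{Q<+\infty\}$
has interior points, $Q$ is of class $C^2$ in $\Int\Sigma$, and
$\liminf_{z\to\infty}Q(z)/(2\log|z|)>1$.
\end{enumerate}
The \emph{equilibrium measure} $\sigma$ is the probability measure
minimizing $\iint\log\frac1{|z-w|}\,d\mu\,d\mu+\int Q\,d\mu$. Its support
$S$ is a compact set, called the \emph{droplet}. The \emph{obstacle
function} and the \emph{effective potential} are
\begin{equation}\label{envelope}
\begin{gathered}
\check Q(z)=\sup\{u(z)\,;\ u\text{ subharmonic on }\C,\ u\le Q,\
u\le2\log|\cdot|+O(1)\text{ at }\infty\},\\
\Qeff=Q-\check Q\ge0 .
\end{gathered}
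\end{equation}
The remaining hypotheses concern the droplet.
\begin{enumerate}[label=(\roman*),start=2]
\item\label{h2} $S\subset\Int\Sigma$.
\item\label{h3} The number $c_0=\min_{\partial S}\Delta Q$ is positive.
\item\label{h4} $\partial S$ is a finite disjoint union of $C^1$-smooth
Jordan curves.
\item\label{h5} $\{\Qeff=0\}=S$.
\end{enumerate}

Put $\delta(z)=\dist(z,S)$. We fix $\rho\in(0,1]$ such that
$\{\delta\le\rho\}\subset\Int\Sigma$, and set
\[
s=\max\{\Delta Q(z)\,;\ \delta(z)\le\rho\}>0.
\]
The \emph{one-point function}
\begin{equation}\label{onept}
\bfR_n^\beta(z)=\frac n{Z_n^\beta}\int_{\C^{n-1}}
e^{-\beta H_n(z,\zeta_2,\dots,\zeta_n)}\,dA_{n-1}
\end{equation}
is the expected number of particles per unit of $dA$-measure.

\begin{mth}\label{T1}
Assume \ref{h1}--\ref{h5}. For all $n\ge1$ and $z\in\C$,
\begin{equation}\label{global}
\bfR_n^\beta(z)\le n\max\{n,\rho^{-2}\}\,e^{s\beta}\,e^{-n\beta\Qeff(z)}.
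\end{equation}
Moreover, for $0<c<c_0$ there are a neighbourhood $\Omega$ of $S$ and a
constant $C>1$ such that
\begin{equation}\label{decay}
\bfR_n^\beta(z)\le C^\beta n^2e^{-2c\beta n\delta(z)^2},\qquad z\in\Omega.
\end{equation}
The value $C=e^s$ works for all $\beta$ when $n\ge\rho^{-2}$. The value
$C=e^s\rho^{-2/\beta_0}$ works for all $n\ge1$ when $\beta\ge\beta_0>0$.
\end{mth}

The main result concerns the distance from the droplet to the farthest
particle,
\[
D_n=\max_{1\le j\le n}\delta(\zeta_j).
\]

\begin{mth}\label{T2}
Assume \ref{h1}--\ref{h5}, let $0<c<c_0$, and suppose that $\beta=\beta_n$
satisfies
\begin{equation}\label{temp}
\beta_nn/\log n\to\infty\qquad(n\to\infty).
\end{equation}
There are positive numbers $\mu_n=O(1+\beta_n)$ and a constant
$a=a(Q,c)>0$ such that
\begin{equation}\label{loc}
\bfP_n^{\beta_n}\left(D_n>\sqrt{\frac{\log n+\mu_n+t}{c\beta_nn}}\right)
\le e^{-2t}\qquad\text{whenever }t\le a\beta_nn.
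\end{equation}
\end{mth}

At macroscopic distances we have the following estimate, where
$h(r)=\inf\{\Qeff(z)\,;\,\delta(z)\ge r\}$. This number is positive for
$r>0$.

\begin{mth}\label{T3}
Assume \ref{h1}--\ref{h5} and \eqref{temp}, and let $r_1>0$. There is an
$n_0$ such that
\[
\bfP_n^{\beta_n}(D_n>r)\le e^{-\beta_nn\,h(r)/2},\qquad n\ge n_0,\quad
r\ge r_1.
\]
\end{mth}

These are Theorems 1--3 of \cite{A}, with small improvements. There the
exponent in \eqref{decay} has $c$ in place of $2c$, the bound on $\mu_n$ is
$O(\log\log n+\beta_n)$, and $r_1$ is not arbitrary. For $\beta=1$ and
radial $Q$, the order of magnitude in \eqref{loc} is sharp \cite{R,CP}. A
relative of Theorem \ref{T3} appears in \cite{CHM}.

\smallskip

The proof in \cite{A} rests on identities for moments of random Lagrange
polynomials. These identities require one particle to be confined to a set
of finite area. Removing that restriction takes a separate tail estimate, a
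bound for a ratio of partition functions, and a version of Johansson's
convergence theorem for varying $\beta$.

Two later works are close to this note. Ameur and Troedsson
\cite[Section 4]{AT} obtain a bound of the form \eqref{global} when
$\Sigma$ is compact and $\Delta Q$ is constant. They combine the Lagrange
identity, in which the area of $\Sigma$ enters as a factor, with a local
mean value estimate and the maximum principle for weighted polynomials.
Thoma \cite{T2} proves that
$\bfR_n^\beta\le C^{1+\beta}ne^{-n\beta\Qeff}$, and he deduces localization
by integrating this bound, as we shall do. His proof has three parts:
subharmonicity of $\bfR_n^\beta e^{n\beta\Qeff}$ off the droplet, a density
bound on the droplet, and an estimate at infinity. He assumes that
$Q\in C^2(\C)$, that $\partial S$ is $C^{1,1}$, and that $\Qeff$ grows
quadratically with an unspecified constant.

Here all the probabilistic input of these proofs is replaced by one
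deterministic inequality for the Gibbs density, namely \eqref{one} below.
It follows in a few lines from the definition \eqref{envelope} and the
sub-mean value inequality at a single point. The idea behind it is
classical: it is the reason why weighted polynomials attain their maximum,
and weighted Fekete points lie, in the set $\{\Qeff=0\}$
\cite[Chapter III]{ST}. Closely related estimates are
\cite[Lemmas 2.3 and 2.4]{A}. Our point is that, once such estimates are
applied to the Gibbs density itself, nothing else about the gas needs to be
known. What remains is to compare $\Qeff$ with $\delta^2$, and we do this
using Harnack's inequality.

\subsection*{Plan of this paper}
Section \ref{prep} contains the two lemmas that we need. We prove Theorem
\ref{T1} in Section \ref{pf1}, and Theorems \ref{T2} and \ref{T3} in
Section \ref{pf2}. Section \ref{conc} gives extensions which play no part in
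these proofs.

\section{Preparation}\label{prep}

\subsection{The obstacle problem}
We use the standard description of the equilibrium measure \cite{ST,HM}:
under our hypotheses,
\[
d\sigma=\Delta Q\cdot\1_S\,dA,\qquad
\check Q(z)=\int\log|z-w|^2\,d\sigma(w)+\text{const}.
\]
Thus $\check Q$ is continuous and equals $2\log|z|+O(1)$ at infinity. It
follows that $\Qeff$ is lower semicontinuous on $\C$ and continuous in
$\Int\Sigma$, where it satisfies
\begin{equation}\label{pde}
\Delta\Qeff=\Delta Q\cdot\1_{\C\setminus S}
\end{equation}
in the sense of distributions. Choose $\eps>0$ with
$Q(z)\ge(2+2\eps)\log|z|$ for large $|z|$. Then $\Qeff(z)\ge\eps\log|z|$
for large $|z|$. Together with \ref{h5}, this shows that $h(r)>0$ for
$r>0$. It also shows that, with $b=3/\eps$,
\begin{equation}\label{K}
K:=\int_\C e^{-b\Qeff}\,dA<\infty .
\end{equation}

The next statement is \cite[Lemma 2.1]{A}. We prove it by rescaling, as is
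customary for free boundaries \cite{C}. No boundary regularity of the
derivatives of $\Qeff$ is needed.

\begin{lem}\label{growth}
For $0<c<c_0$ there is an $r_0>0$ such that
$\Qeff\ge2c\min\{\delta,r_0\}^2$ on $\C$.
\end{lem}

\begin{proof}
Since $h(r)>0$ for $r>0$, it is enough to show that
$\liminf\Qeff/\delta^2\ge2c_0$ as $\delta\to0+$. Take points $z_k\notin S$
with $\delta(z_k)\to0$, and let $p_k\in\partial S$ be nearest to $z_k$.
Passing to a subsequence, we may assume that $p_k\to p$. Put
$\kappa=\Delta Q(p)\ge c_0$ and $T_k(w)=p_k+(z_k-p_k)w$.

Near $p$ the boundary is a $C^1$ graph, and $S$ fills exactly one side of
it (a curve carries no $\sigma$-mass). The vector $z_k-p_k$ is an outward
normal at $p_k$. Hence, for fixed $w$ and large $k$, the point $T_k(w)$
lies in $S$ if $\re w<0$, and outside $S$ if $\re w>0$.

On the disc $D=D(0;2)$ consider
\[
v_k(w)=\frac{\Qeff(T_k(w))}{\delta(z_k)^2}-2\kappa\max\{\re w,0\}^2 .
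\]
By \eqref{pde}, $\Delta v_k\to0$ boundedly and almost everywhere, hence in
$L^2(D)$. By the Cauchy--Schwarz inequality, the potentials
$g_k(w)=\int_D\log|w-\eta|^2\Delta v_k(\eta)\,dA(\eta)$ tend to $0$
uniformly on $D$. The functions $v_k-g_k$ are harmonic in $D$, are
uniformly bounded below because $\Qeff\ge0$, and tend to $0$ at each point
with $\re w<0$. By Harnack's inequality they form a normal family. Each
limit vanishes on half of $D$, and so vanishes identically. Therefore
$v_k(1)\to0$, that is, $\Qeff(z_k)/\delta(z_k)^2\to2\kappa\ge2c_0$.
\end{proof}

\subsection{Weighted polynomials}
Given $n$ and $\beta$, call a function $f$ \emph{admissible} if
$f=e^{n\beta(u-Q)}$, where $u\not\equiv-\infty$ is subharmonic on $\C$ and
$u\le2\log|z|+O(1)$ at infinity. The example to keep in mind is
$|q|^{2\beta}e^{-n\beta Q}$, with $q$ a nonzero polynomial of degree at
most $n$.

\begin{lem}\label{key}
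Let $f$ be admissible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f$ attains its maximum, every maximum point lies in $S$, and
$f\le(\max f)\,e^{-n\beta\Qeff}$.
\item If $z_0\in S$ and $0<r\le\rho$, then
$f(z_0)\le r^{-2}e^{sn\beta r^2}\int_{D(z_0;r)}f\,dA$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \ref{h1}, the function $u-Q$ is upper semicontinuous, is finite
somewhere, and tends to $-\infty$ at infinity. So it has a finite maximum
$m$. Then $u-m$ competes in \eqref{envelope}, whence $u-m\le\check Q$, or
\[
u-Q\le m-\Qeff .
\]
This is the asserted inequality. At a maximum point it forces $\Qeff=0$, so
that point lies in $S$ by \ref{h5}.

(b) The function $f(z)e^{sn\beta|z-z_0|^2}$ has a subharmonic logarithm in
$D(z_0;\rho)$, so it is subharmonic there. Apply the sub-mean value
inequality on $D(z_0;r)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{pf1}

Fix $\zeta'=(\zeta_2,\dots,\zeta_n)$. By \eqref{gibbs}, the function
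$z\mapsto e^{-\beta H_n(z,\zeta')}$ is a constant multiple of
$\prod_{j\ge2}|z-\zeta_j|^{2\beta}e^{-n\beta Q(z)}$, so it is admissible or
identically zero. Use part (a) of Lemma \ref{key}, and then part (b) at a
maximum point with $r=\min\{n^{-1/2},\rho\}$. This gives, for every
$z\in\C$,
\begin{equation}\label{one}
e^{-\beta H_n(z,\zeta')}\le\max\{n,\rho^{-2}\}\,e^{s\beta}\,
e^{-n\beta\Qeff(z)}\int_\C e^{-\beta H_n(w,\zeta')}\,dA(w).
\end{equation}
When we integrate over $\zeta'$, the integral on the right becomes
$Z_n^\beta$, and we obtain \eqref{global}. By Lemma \ref{growth},
\eqref{decay} follows with $\Omega=\{\delta<r_0\}$. \qed

\begin{rem}
In \cite{A} the one-point function is defined as a limit of averages over
shrinking discs. Our bounds pass to that limit, since their right hand
sides are upper semicontinuous.

For small $n$, the constant $C$ in \eqref{decay} has to depend on a lower
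bound for $\beta$. Indeed, if $Q=16|z|^2$ for $|z|\le1/2$ and $Q=+\infty$
elsewhere, then $\bfR_1^\beta(0)\ge4$ for every $\beta$, while
$C^\beta\to1$ as $\beta\to0$.
\end{rem}

\section{Proofs of Theorem \ref{T2} and Theorem \ref{T3}}\label{pf2}

Write $\beta=\beta_n$, and let $n$ be so large that $n\ge\rho^{-2}$ and
$n\beta>b$. The probability that $D_n>r$ is at most the expected number of
particles in $\{\delta>r\}$. Hence \eqref{global} and \eqref{K} give
\begin{equation}\label{master}
\bfP_n^\beta(D_n>r)\le n^2e^{s\beta}\int_{\{\delta>r\}}e^{-n\beta\Qeff}\,dA
\le Kn^2e^{s\beta}e^{-(n\beta-b)h(r)} .
\end{equation}

\subsection{Proof of Theorem \ref{T2}}
Take $r_0$ from Lemma \ref{growth} and put
\[
a=\tfrac12cr_0^2,\qquad
\mu_n=\tfrac12s\beta+bcr_0^2+\tfrac12\log(1+K).
\]
There is nothing to prove for $t<0$. For $0\le t\le a\beta n$, let $r$ be
the square root in \eqref{loc}. By \eqref{temp} we have
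$\log n+\mu_n=o(\beta n)$, so $r\le r_0$ for all large $n$, uniformly in
$t$. Then $h(r)\ge2cr^2$ by Lemma \ref{growth}, and \eqref{master} yields
\[
\bfP_n^\beta(D_n>r)\le\exp\big(2\log n+2\mu_n-2c\beta nr^2\big)=e^{-2t}.
\]
For each of the finitely many remaining $n$, increase $\mu_n$ until
$\bfP_n^\beta(D_n^2>\mu_n/(c\beta n))\le e^{-2a\beta n}$. \qed

\subsection{Proof of Theorem \ref{T3}}
By \eqref{temp}, both $b$ and $\log(Kn^2e^{s\beta})$ are $o(\beta n)$. For
$r\ge r_1$ we have $h(r)\ge h(r_1)>0$. So the right hand side of
\eqref{master} is at most $e^{-\beta nh(r)/2}$ for large $n$, uniformly in
$r\ge r_1$. \qed

\section{Concluding remarks}\label{conc}

\subsection{Perturbed potentials}
As in \cite[Section 5]{A}, one may replace $Q$ in \eqref{gibbs} by
$Q+\phi/n$, with $\phi$ bounded and measurable. This costs a factor
$e^{2\beta\|\phi\|_\infty}$ in \eqref{one}. Theorems \ref{T1}--\ref{T3}
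therefore hold for the perturbed gas, with $s+2\|\phi\|_\infty$ in place of
$s$.

\subsection{Comparison with Thoma's bound}
For fixed $\beta$, the bound of \cite{T2} is better than \eqref{global} by
a factor $n$. That factor is not needed for Theorem \ref{T2}, but Lemma
\ref{key} can recover it.

\begin{mth}\label{T4}
Assume \ref{h1}--\ref{h5}. There are constants $C$ and $n_0$, depending
only on $Q$, such that for $n\ge n_0$ and $n\beta\ge b$,
\[
\bfR_n^\beta\le C(\beta+\beta^{-1})\,n\,e^{-n\beta\Qeff}\qquad\text{on }\C.
\]
\end{mth}

Compared with the constant $C^{1+\beta}$ of \cite{T2}, this is better for
large $\beta$ and worse for small $\beta$. We use the repulsion between two
nearby particles, in the spirit of the model computation in
\cite[Section 1.2]{T1}. The overcrowding estimates on which \cite{T1,AT}
rely are avoided by working at the maximum of the two-point function.

\begin{proof}
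Put $r=1/(4\sqrt{sn})$, and take $n\ge2$ so large that $5r\le\rho$. The
two-point function has the form
\[
\bfR_{n,2}(z,w)=|z-w|^{2\beta}e^{-n\beta(Q(z)+Q(w))}G(z,w),
\]
where $G$ is the integral of
$\prod_{j\ge3}|z-\zeta_j|^{2\beta}|w-\zeta_j|^{2\beta}$ against a positive
measure in $\zeta_3,\dots,\zeta_n$. The function
$(1+|\zeta|)^{2n\beta}e^{-n\beta Q(\zeta)}$ is integrable for $n\beta\ge b$.
So the inequality $|z-\zeta|\le(1+|z|)(1+|\zeta|)$ and dominated
convergence show that $G$ is continuous and that
\[
G(z,w)\le\text{const}\cdot\big((1+|z|)(1+|w|)\big)^{2\beta(n-2)}.
\]
A function $F\ge0$ has a subharmonic logarithm if and only if $|e^P|F$ is
subharmonic for every polynomial $P$ \cite[Section 2.6]{Ra}. This property
survives integration, so $\log G$ is subharmonic in each variable. Thus
$\bfR_{n,2}$ is admissible in each variable when the other lies in
$\Sigma$. In the same way, $\bfR_n^\beta$ is admissible.

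Let $N_p$ be the number of particles in $D(p;r)$, and put
$m=\sup_{p\in S}\bfE[N_p^2]\le n^2$. The function $\bfR_{n,2}$ is upper
semicontinuous and tends to $0$ at infinity, so it has a maximum $M$. By
Lemma \ref{key}(a), this is attained at a point $(z_0,w_0)\in S\times S$.
Applying Lemma \ref{key}(b) in both variables, we get
\[
M\le r^{-4}e^{\beta/8}\,\bfE[N_{z_0}N_{w_0}]\le r^{-4}e^{\beta/8}m.
\]

Now let $p\in S$ and $w\in D(p;r)$. The function
$z\mapsto G(z,w)e^{-n\beta(Q(z)+Q(w))}e^{sn\beta|z-w|^2}$ is subharmonic in
$D(w;4r)$ and is at most $(4r)^{-2\beta}e^\beta M$ on the boundary of that
disc. For $z\in D(p;r)$ we have $|z-w|<2r$, so the maximum principle gives
$\bfR_{n,2}(z,w)\le(e/4)^\beta M$. Integrating over $z,w\in D(p;r)$,
\[
\bfE[N_p(N_p-1)]\le r^4(e/4)^\beta M\le\theta^\beta m,\qquad
\theta:=e^{9/8}/4<1.
\]
Since $\bfE[N_p]\le\sqrt m$, taking the supremum over $p$ gives
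$m\le\theta^\beta m+\sqrt m$. Hence
\[
\bfE[N_p]\le\sqrt m\le(1-\theta^\beta)^{-1}=O(1+\beta^{-1}),\qquad p\in S.
\]
Finally, Lemma \ref{key} applied to $\bfR_n^\beta$, with radius
$r/\sqrt{1+\beta}$, gives
\[
\bfR_n^\beta\le16e^{1/16}sn(1+\beta)\sqrt m\;e^{-n\beta\Qeff}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Y. Ameur, \emph{A localization theorem for the planar Coulomb
gas in an external field}, Electron. J. Probab. \textbf{26} (2021), no.~46,
1--21; arXiv:1907.00923.

\bibitem{AT} Y. Ameur and E. Troedsson, \emph{Remarks on the one-point
density of Hele-Shaw $\beta$-ensembles}, arXiv:2402.13882.

\bibitem{C} L. A. Caffarelli, \emph{The obstacle problem revisited},
J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem{CHM} D. Chafa\"{\i}, A. Hardy and M. Ma\"{\i}da,
\emph{Concentration for Coulomb gases and Coulomb transport inequalities},
J. Funct. Anal. \textbf{275} (2018), 1447--1483.

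\bibitem{CP} D. Chafa\"{\i} and S. P\'ech\'e, \emph{A note on the second
order universality at the edge of Coulomb gases on the plane}, J. Stat.
Phys. \textbf{156} (2014), 368--383.

\bibitem{HM} H. Hedenmalm and N. Makarov, \emph{Coulomb gas ensembles and
Laplacian growth}, Proc. London Math. Soc. \textbf{106} (2013), 859--907.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\bibitem{R} B. Rider, \emph{A limit theorem at the edge of a non-Hermitian
random matrix ensemble}, J. Phys. A \textbf{36} (2003), 3401--3409.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with
External Fields}, Springer, 1997.

\bibitem{T1} E. Thoma, \emph{Overcrowding and separation estimates for the
Coulomb gas}, arXiv:2210.05902.

\bibitem{T2} E. Thoma, \emph{A maximum principle for the Coulomb gas:
microscopic density bounds, confinement estimates, and high temperature
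limits}, arXiv:2501.02733.

\end{thebibliography}

\end{document}
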